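\documentclass[conference,10pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{cite,amsmath,amssymb,amsthm,enumerate,xspace}

\newcommand{\LEX}{\ensuremath{\mathsf{Lex}}\xspace}
\newcommand{\NMT}{\ensuremath{\mathsf{NMT}}\xspace}
\newcommand{\NMTSPF}{\ensuremath{\mathsf{NMT}_{\mathsf{spf}}}\xspace}
\newcommand{\MSO}{\textsf{MSO}\xspace}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\maplex}{\mathsf{maplex}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\deltac}{\delta_{\mathsf{call}}}
\newcommand{\deltar}{\delta_{\mathsf{ret}}}
\newcommand{\cin}{c_{\mathsf{in}}}
\newcommand{\qin}{q_{\mathsf{in}}}
\newcommand{\partialf}{\rightharpoonup}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
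\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{A lexicographic clock for\\ nested marble transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lexicographic transductions are word functions of exponential growth, obtained
by nesting loops over all labellings of the input. Filiot, Lhote and Reynier
proved that $k$ such loops have the same power as $k$-lexicographic automatic
transducers, and as nested marble transducers of level $k$, with or without
state-passing.

We give a short, self-contained proof of this theorem. We count, for each
marble on the tape, the visits it has received since it was dropped. These
counters form a clock which increases lexicographically at every step, and a
finite automaton can check which configuration the machine is in at a given
time. Looping over all times then translates an arbitrary nested marble
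transducer into a lexicographic transduction of the same level. No normal form
is needed, and the removal of state-passing, a step of the original proof,
becomes a consequence.
\end{abstract}

\begin{IEEEkeywords}
transducers, marbles, lexicographic order, automatic structures
\end{IEEEkeywords}

\section{Introduction}

\subsubsection{Lexicographic transductions and their machines}

The class \LEX of lexicographic transductions was introduced by Filiot, Lhote
and Reynier~\cite{FLR25}. It is a fragment of the \MSO set interpretations
of~\cite{CL07}, it is the finite-word counterpart of B\'ar\'any's
$k$-lexicographic $\omega$-words~\cite{Bar08}, and it contains the polyregular
functions~\cite{Boj18}. The main theorem of~\cite{FLR25} describes each level
$\LEX_k$ of this class in four ways: by $k$ applications of an operator
$\maplex$, by automatic presentations, by \emph{nested marble transducers}
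(\NMT) of level $k$, and by those \NMT of level $k$ whose levels exchange no
state information. The machines extend the marble automata and transducers
of~\cite{EHB99,DFG20}, and are the tool by which \LEX is shown in~\cite{FLR25}
to preserve regular languages under inverse image.

\subsubsection{On the known proofs}

The difficult direction goes from machines to $\LEX_k$. The proof
in~\cite{FLR25}\footnote{Definitions and comparisons refer to the arXiv version
of March 2025, including its appendix.} has five stages.
\begin{enumerate}[(a)]
\item Domains of \NMT are shown to be regular, by reduction to the known case
of marble automata.
\item State-passing is removed from the machine.
\item All outputs are moved to the lowest level.
\item Configurations are encoded over $C\times Q\times 2^{Q\times Q}$, where
$C$ is the set of marbles and $Q$ the set of states. This alphabet is ordered
by means of right-to-right traversals, and a case analysis shows that the
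lexicographic order on encodings is the order of the run.
\item The valid encodings are shown to form a regular language, by further
simulations with nested machines.
\end{enumerate}

We know of no other proof. The closest later work is that of Colcombet, Lhote
and Ohlmann~\cite{CLO26}, who characterize all word-to-word \MSO set
interpretations by \emph{Ariadne transducers}, a model which subsumes \NMT.
Their translation from machines to logic relies on the regularity of
alternating Hennie automata~\cite{DNP26}. Their theorem concerns arbitrary
\MSO-definable orders, so it does not as stated provide a lexicographic order
or a level.

\subsubsection{Contributions}

We prove the theorem of~\cite{FLR25} (Theorem~\ref{thm:main}) by enumerating
\emph{times} instead of configurations. The time is the word which gives, for
each marble on the tape, the number of visits it has received. Each step
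increments one digit and resets the less significant ones, so the order
required in (d) is the usual order on numbers (Lemma~\ref{lem:clock}). The only
real work is Lemma~\ref{lem:read}: a finite automaton can check the
configuration at a given time. This one lemma does the job of both (a) and (e).
Stages (b) and (c) disappear, because every step has a time, whatever it
outputs and however it obtains its next state. The machine is never modified,
and we use nothing beyond textbook properties of regular languages.

We also make explicit a proviso on the empty word, which the statement
in~\cite{FLR25} omits and which cannot be avoided (Remark~\ref{rem:empty}).

Several ingredients are borrowed. From~\cite{FLR25} we take the insight that
the stack discipline makes a run lexicographic, the idea of summarizing the
lower levels by a finite automaton reading the stack, and the ideas behind the
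two easy results, Proposition~\ref{prop:at} and Theorem~\ref{thm:easy}. The
tables in Lemma~\ref{lem:read} are Shepherdson's~\cite{She59}, and were adapted
to marbles in~\cite{DFG20}. The clock is a form of the classical addressing of
tree nodes by child numbers, which underlies the lexicographic presentations of
morphic words~\cite{DT89,RM02,Bar08}. It is also close to the inflationary
update that an Ariadne transducer must perform when it pops~\cite{CLO26}. Our
contribution is the observation that these addresses alone, without marbles or
states, can serve as the lexicographic presentation of any \NMT.

\subsubsection{Outline of the paper}

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:lex} recalls \LEX and
its automatic presentation. Section~\ref{sec:nmt} recalls the machines and
studies their clock. The equivalence is proved in Section~\ref{sec:equiv} and
discussed in Section~\ref{sec:disc}.

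\section{Words, relations and transductions}\label{sec:prel}

\paragraph{Words and transductions}
Alphabets are finite and non-empty, $\epsilon$ is the empty word, and
$\Gamma^{\le1}=\Gamma\cup\{\epsilon\}$. A \emph{transduction} is a partial
function $f:\Sigma^*\partialf\Gamma^*$. We call $f$ \emph{proper} if
$f(\epsilon)$ is undefined or belongs to $\Gamma^{\le1}$.

\paragraph{Lexicographic products}
If $B$ is a linearly ordered alphabet, two words of $B^n$ are compared at the
\emph{rightmost} position where they differ. The expression
$\prod_{x\in B^n}w_x$ denotes the concatenation of the words $w_x$ by
increasing $x$.

\paragraph{Monoids}
A morphism $h$ from $\Sigma^*$ to a finite monoid \emph{recognizes} $L$ if
$h(u)$ determines whether $u\in L$. Any finite family of regular languages is
recognized by a single such morphism.

\paragraph{Synchronous relations}
The convolution $u_1\otimes\dots\otimes u_r$ is the word of $r$-tuples obtained
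by reading $u_1,\dots,u_r$ in parallel, the shorter words being padded on the
right. A relation on words is \emph{synchronous} if the convolutions of its
tuples form a regular language. Examples are the graphs of letter-to-letter
maps, and of maps which rewrite a bounded prefix and suffix and shift the rest
of the word by a constant. Closure of regular languages under Boolean
operations and projection gives the following standard fact.

\begin{fact}[see \cite{KN95}]\label{fact:fo}
A relation which is first-order definable from synchronous relations is
synchronous.
\end{fact}

A \emph{step function} is a total function $s$ from $r$-tuples of words to
$\Gamma^*$ such that the range of $s$ is finite and every $s^{-1}(w)$ is
synchronous.

\section{Lexicographic transductions}\label{sec:lex}

\subsubsection{Definition by nested products}

A transduction $s$ is \emph{simple} if its values lie in $\Gamma^{\le1}$ and
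every $s^{-1}(w)$ is regular. For an ordered alphabet $B$ and
$g:(\Sigma\times B)^*\partialf\Gamma^*$, let
\[
(\maplex_B\ g)(u)=\prod_{x\in B^{|u|}}g(u\otimes x),
\]
which is defined when all its factors are.

\begin{definition}[\cite{FLR25}]
$\LEX_0$ consists of the simple transductions, and $\LEX_{k+1}$ of the
transductions $\maplex_B\ g$ with $g\in\LEX_k$. The members of $\LEX_k$ are
called \emph{$k$-lexicographic}.
\end{definition}

Thus $f\in\LEX_k$ iff, for some ordered alphabets $B_1,\dots,B_k$ and some
simple $s$,
\begin{equation}\label{eq:lex}
f(u)=\prod_{x_1\in B_1^{|u|}}\!\cdots\!\prod_{x_k\in B_k^{|u|}}
s(u\otimes x_1\otimes\dots\otimes x_k).
\end{equation}
Such an $f$ is proper, since there is a single factor when $u=\epsilon$. Its
domain is defined from $\dom(s)$ by universal quantification, hence is regular
by Fact~\ref{fact:fo}.

The next lemma lets us disregard endmarkers and outputs of several letters.

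\begin{lemma}[Extra digits]\label{lem:extra}
Let $k\ge1$, let $f$ be a proper transduction with regular domain, let $s$ be a
step function and let $d_1,\dots,d_k\ge0$. If every $u\in\dom(f)$ of length
$n\ge1$ satisfies
\[
f(u)=\prod_{x_1\in B_1^{n+d_1}}\!\cdots\!\prod_{x_k\in B_k^{n+d_k}}
s(u,x_1,\dots,x_k),
\]
then $f\in\LEX_k$.
\end{lemma}

\begin{proof}
Let $\ell\ge1$ bound the lengths of the values of $s$. Then
$s=\prod_{t=1}^{\ell}s_t$, where $s_t$ returns the $t$-th letter of the value
of $s$, or $\epsilon$ if there is none. As the leftmost digit is the least
significant, the products over $x_k$ and $t$ merge into one product over the
words $tx_k$.

We pack the extra digits into the first letter. Let $H_j=B_j^{d_j+1}$ for $j<k$
and $H_k=\{1,\dots,\ell\}B_k^{d_k+1}$, ordered lexicographically. View their
elements as new letters, and let $B'_j=H_j\uplus B_j$, with $H_j$ placed before
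$B_j$. For $n\ge1$, expanding the first letter is an increasing bijection from
$H_jB_j^{n-1}\subseteq(B'_j)^n$ onto the index set of the $j$-th product. This
expansion map has a synchronous graph.

Let $u\in\dom(f)$ have length $n\ge1$ and let $y_j\in(B'_j)^n$. Define
$s'(u\otimes y_1\otimes\dots\otimes y_k)$ to be $s_t(u,x_1,\dots,x_k)$ if every
$y_j$ lies in $H_jB_j^{n-1}$ and their expansions are
$x_1,\dots,x_{k-1},tx_k$, and to be $\epsilon$ otherwise. Put
$s'(\epsilon)=f(\epsilon)$ if this is defined, and leave $s'$ undefined
elsewhere. Then $s'$ is simple by Fact~\ref{fact:fo}, and $f$
satisfies~\eqref{eq:lex} with $s'$ and the $B'_j$.
\end{proof}

\subsubsection{The automatic presentation}

A transduction $f$ is \emph{$k$-lexicographic automatic}~\cite{FLR25} if
$\dom(f)$ is regular and there are ordered alphabets $B_1,\dots,B_k$ and
regular languages $U$ and $(L_\gamma)_{\gamma\in\Gamma}$ over
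$\Sigma\times B_1\times\dots\times B_k$ which describe $f(u)$, for all
$u\in\dom(f)$, as follows. The positions of $f(u)$ are the words
$\bar x=x_1\otimes\dots\otimes x_k$ with $u\otimes\bar x\in U$. They are
ordered by comparing $x_1$, then $x_2$, and so on. Position $\bar x$ has label
$\gamma$ iff $u\otimes\bar x\in L_\gamma$.

\begin{proposition}\label{prop:at}
For $k\ge1$, the $k$-lexicographic automatic transductions are exactly the
members of $\LEX_k$.
\end{proposition}

\begin{proof}
The order on positions is the order of the factors in~\eqref{eq:lex}. Given
$s$, recall that $\dom(f)$ is regular, and take $L_\gamma=s^{-1}(\gamma)$ and
$U=\bigcup_\gamma L_\gamma$. Conversely, let $s(u\otimes\bar x)$ be defined iff
$u\in\dom(f)$, with value the label of $\bar x$ if $u\otimes\bar x\in U$, and
$\epsilon$ otherwise.
\end{proof}

\section{Nested marble transducers}\label{sec:nmt}

\subsubsection{The model}

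We recall the machines of~\cite{FLR25}. A machine $T$ may be started in any
state $p$. We write $L_{p,q}(T)$ for the set of inputs which it then accepts in
state $q$, and $f_{T,p}(u)$ for its output on an accepted input $u$. The
transduction \emph{recognized} by $T$ is $f_{T,\qin}$, where $\qin$ is the
initial state.

\begin{definition}[Nested marble transducers]
A $0$-\NMT over $\Sigma$ is a deterministic finite automaton which reads
${\vdash}u{\dashv}$ and, if it accepts, outputs an element of $\Gamma^{\le1}$
determined by its last state. For $k\ge1$, a $k$-\NMT $T$ over $\Sigma$ has:
\begin{itemize}
\item a finite set $Q$ of states, with an initial state $\qin$ and a set $F$ of
accepting states;
\item a finite set $C$ of marbles, with an initial marble $\cin$;
\item an \emph{assistant} $T'$, which is a $(k{-}1)$-\NMT over
$\Delta=(\Sigma\cup\{\vdash,\dashv\})\times C$, with states $Q'$ and accepting
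states $F'$;\footnote{As in the semantics of~\cite{FLR25}, the assistant
receives the whole marked tape, endmarkers included. It surrounds this word
with endmarkers of its own.}
\item a transition function
$\delta:Q\times(\Sigma\cup\{\dashv\})\times C\partialf(C\cup\{\bot\})\times Q$
and an output function $\mu:\dom(\delta)\to\Gamma^*$;
\item functions $\deltac:Q\times C\to Q'$ and
$\deltar:Q\times C\times F'\to Q$.
\end{itemize}
\end{definition}

For an input $u$ we always write $n=|u|$ and
${\vdash}u{\dashv}=a_0\cdots a_{n+1}$. A \emph{stack at position}
$i\in\{0,\dots,n+1\}$ is a word
\[
z=(a_i,c_i)\cdots(a_{n+1},c_{n+1})\in\Delta^+,
\]
and $z^-$ denotes $z$ without its first letter. A \emph{configuration} is a
pair $(q,z)$ with $q\in Q$; its head is on $i$. If $q\in F$, it has no
successor. Otherwise at most one of the following \emph{steps} applies.
\begin{itemize}
\item \emph{Push.} If $i\ge1$ and $\delta(q,a_i,c_i)=(c,q')$ with $c\in C$, go
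to $(q',(a_{i-1},c)z)$ and output $\mu(q,a_i,c_i)$.
\item \emph{Pop.} If $1\le i\le n$ and $\delta(q,a_i,c_i)=(\bot,q')$, go to
$(q',z^-)$ and output $\mu(q,a_i,c_i)$.
\item \emph{Call.} If $i=0$, $r=\deltac(q,c_0)$ and $z\in L_{r,r'}(T')$, go to
$(\deltar(q,c_0,r'),z^-)$ and output $f_{T',r}(z)$.
\end{itemize}
The \emph{run from $p$} is the maximal sequence of steps starting in
$(p,(\dashv,\cin))$. It accepts in $q$ if it reaches the state $q\in F$, and
$f_{T,p}(u)$ is then the concatenation of the outputs of its steps.

Every $0$-\NMT is \emph{state-passing free}. For $k\ge1$, $T$ is state-passing
free (a $k$-\NMTSPF) if $T'$ is, $\deltac$ always returns the initial state of
$T'$, $\deltar(q,c,r')=q$ for all $q,c,r'$, and every call to $T'$ accepts.

\subsubsection{The clock of a run}

Fix a $k$-\NMT $T$ with $k\ge1$, and let $B_T=\{0,\dots,|Q|\}$ with the usual
order.

\begin{definition}[Time]
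Each configuration along a run receives a \emph{time}
$x=x[0]\cdots x[n{+}1]\in\mathbb N^{n+2}$. The first time is $0^{n+1}1$. A
step which brings the head to position $i$ increments $x[i]$ and resets
$x[0],\dots,x[i{-}1]$ to $0$.
\end{definition}

So when the head is on $i$, we have $x[j]=0$ for $j<i$, while for $j\ge i$ the
digit $x[j]$ counts the visits of the head to the marble now lying on $j$.

\begin{example}
If $n=1$ and the head visits positions $2,1,0,1,0,1,2,1$, then the times are
\[
001,\ 011,\ 111,\ 021,\ 121,\ 031,\ 002,\ 012.
\]
\end{example}

\begin{lemma}[The clock increases]\label{lem:clock}
Along any run, times increase strictly in the lexicographic order. Along an
accepting run, they belong to $B_T^{n+2}$.
\end{lemma}

\begin{proof}
The rightmost digit changed by a step is incremented. The visits counted by one
digit all have the same stack. An accepting run is finite and deterministic, so
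it repeats no configuration, and these visits have distinct states.
\end{proof}

To align a stack $z$ at position $i$ with the tape, we write $\hat z=\#^iz$,
where $\#$ is a new letter. For $p,q\in Q$, let $R_{p,q}$ be the set of triples
$(u,x,\hat z)$ such that $x\in B_T^{n+2}$ and the run from $p$ on $u$,
accepting or not, is in configuration $(q,z)$ at time $x$.

\begin{lemma}[Reading the clock]\label{lem:read}
If all the languages $L_{r,r'}(T')$ are regular, then all the relations
$R_{p,q}$ are synchronous.
\end{lemma}

\begin{proof}
Let $h:\Delta^*\to M$ be a morphism to a finite monoid which recognizes the
languages $L_{r,r'}(T')$ and the languages $\alpha\Delta^*$ for
$\alpha\in\Delta$. Then $h(z)$ determines the first letter of $z$ and the state
returned by any call on $z$. Hence there is a partial function
\[
\move:Q\times M\partialf(C\cup\{\bot\})\times Q,
\]
independent of the input, such that $\move(q,h(z))$ is $(c,q')$ if the step
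from $(q,z)$ pushes $c$ and enters $q'$, is $(\bot,q')$ if that step is a pop
or a call entering $q'$, and is undefined if there is no step.

\smallskip
\emph{Round trips.}
Let $z$ be a stack at position $i$. A \emph{round trip at $i$} is a sequence of
steps which starts from some $(q,z)$ with a push, and ends as soon as the stack
is $z$ again. There is none at $0$. For $i\ge1$, a round trip at $i$ consists
of a push, then $t\ge0$ round trips at $i-1$, then a pop or a call.

Accordingly, define $\rho_{i,m}:Q\partialf Q$ for $m\in M$ as follows. The map
$\rho_{0,m}$ is nowhere defined. For $i\ge1$, put $\rho_{i,m}(q)=q'$ if, for
some $c\in C$, $r\in Q$ and $t\ge0$,
\begin{equation}\label{eq:rho}
\begin{gathered}
\move(q,m)=(c,r),\qquad m'=h(a_{i-1},c)\,m,\\
\move\bigl(\rho_{i-1,m'}^{\,t}(r),m'\bigr)=(\bot,q'),
\end{gathered}
\end{equation}
where the exponent denotes iteration. At most one $t$ qualifies, because
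$\rho_{i-1,m'}$ is only defined on states where $\move(\cdot,m')$ is a push. By
induction on $i$, a round trip at $i$ leads from $(q,z)$ to $(q',z)$ iff
$\rho_{i,h(z)}(q)=q'$. The table $\rho_i=(\rho_{i,m})_{m\in M}$ ranges over a
fixed finite set, and by~\eqref{eq:rho} it is a function of $\rho_{i-1}$ and
$a_{i-1}$.

\smallskip
\emph{Decoding a time.}
Consider a prefix of the run from $p$ which ends at time $x$ with the stack
$z=(a_i,c_i)\cdots(a_{n+1},c_{n+1})$. Cut it at the pushes of the marbles which
are still in $z$. It then consists of $x[n{+}1]-1$ round trips at $n+1$, the
push of $c_n$, $x[n]-1$ round trips at $n$, and so on, down to $x[i]-1$ round
trips at $i$. Conversely, by determinism, any sequence of steps of this shape
from $(p,(\dashv,\cin))$ is a prefix of the run, and it ends at time
$0^ix[i]\cdots x[n{+}1]$.

Put $m_{n+2}=1_M$ and $m_j=h(a_j,c_j)\,m_{j+1}$ for $i\le j\le n+1$. We have
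shown that, for $x\in B_T^{n+2}$, the triple $(u,x,\hat z)$ is in $R_{p,q}$ iff
the zero digits of $x$ are exactly those before position $i$, $c_{n+1}=\cin$,
and there are states $p_j,q_j$ such that $p_{n+1}=p$, $q_i=q$ and
\begin{align*}
\rho_{j,m_j}^{\,x[j]-1}(p_j)&=q_j && (i\le j\le n+1),\\
\move(q_j,m_j)&=(c_{j-1},p_{j-1}) && (i<j\le n+1).
\end{align*}
A finite automaton reading ${\vdash}u{\dashv}\otimes x\otimes\hat z$ can check
that $\hat z$ encodes a stack over $u$, guess $\rho_j$ at every position $j$
and $m_j,p_j,q_j$ at every $j\ge i$, and verify all these conditions. Indeed
each of them, like the recurrences for $\rho_j$ and $m_j$, involves one
position or two adjacent ones. Since $u\mapsto{\vdash}u{\dashv}$ has a
synchronous graph, $R_{p,q}$ is synchronous.
\end{proof}

\section{Nested marble transducers and lexicographic transductions coincide}
\label{sec:equiv}

\subsubsection{Marbles can enumerate labellings}

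In this direction the marbles serve as an odometer, as in~\cite{DFG20,FLR25}.
One detail needs care. Without state-passing, a call leaves the state
unchanged, so the machine is not told that it has reached $\vdash$. A parity
bit lets it notice.

\begin{theorem}[$\LEX\subseteq\NMTSPF$]\label{thm:easy}
Every $f\in\LEX_k$ is recognized by a $k$-\NMTSPF.
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=0$, take a product of complete deterministic
automata for the languages $f^{-1}(w)$, ignoring endmarkers. Let $k\ge1$ and
let $f$ be given by~\eqref{eq:lex}, with $B_1=\{1,\dots,N\}$. Let
$h:\Sigma^*\to M$ recognize $L=\dom(f)$, and put $h(\dashv)=1_M$. The set of
marbles is $C=B_1\times\{0,1\}\times M$. The marble on position $i$ will hold a
digit, the parity of $n+1-i$, and $h(a_{i+1}\cdots a_{n+1})$.

\smallskip
\emph{The assistant.}
Let $b_j=\min B_j$. If $z\in\Delta^*$ carries the letters ${\vdash}u{\dashv}$
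with $u\in L$, and its digits on positions $1,\dots,n$ form the word $x_1$, put
\begin{multline*}
s'(z\otimes b_2x_2b_2\otimes\dots\otimes b_kx_kb_k)\\
=s(u\otimes x_1\otimes\dots\otimes x_k)
\end{multline*}
for all $x_2\in B_2^n,\dots,x_k\in B_k^n$. Let $s'$ return $\epsilon$ on all
other words. Then $s'$ is simple and total. By induction, the total
transduction $g=\maplex_{B_2}\cdots\maplex_{B_k}\ s'$ is recognized by a
$(k{-}1)$-\NMTSPF, which we take as assistant; it accepts every input. For $z$
as above, $g(z)$ is the factor of index $x_1$ in the outer product
of~\eqref{eq:lex}.

\smallskip
\emph{The top level.}
The states are an accepting state $q_f$ and the pairs
$(b',e')\in\{1,\dots,N+1\}\times\{0,1\}$, made of the next digit to try and the
expected parity. Let $\qin=(1,0)$ and $\cin=(1,0,1_M)$, let $\mu$ be constantly
$\epsilon$, and let $\deltac,\deltar$ be as required of an \NMTSPF. In state
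$(b',e')$, on letter $a$ and marble $(b,e,m)$:
\begin{enumerate}[(i)]
\item if $e'=e$ and $b'\le N$, push $(b',1-e,h(a)m)$ and enter $(1,1-e)$;
\item if $e'\ne e$ and $h(a)m\notin h(L)$, block;\footnote{If $\delta$ is
required to be total, pop into a new state which always pops. The run then
blocks on $\dashv$.}
\item otherwise, if $a\ne{\dashv}$, pop and enter $(b+1,1-e)$; if $a={\dashv}$,
push $\cin$ and enter $q_f$.
\end{enumerate}
The two parities differ exactly after a call. The head is then on position $1$,
where $h(a)m=h(u)$. So the run blocks after its first call if $u\notin L$, and
rule (ii) never applies if $u\in L$.

Let $u\in L$. We claim that once a marble is placed on $i\ge1$, initially or by
rule (i), the machine makes one call for each digit word in $B_1^{i-1}$ on
positions $1,\dots,i-1$, in increasing order, and then applies (iii) at $i$.
For $i=1$, it pushes, calls and applies (iii). For $i>1$, it pushes the digits
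$1,\dots,N$ in turn, the claim for $i-1$ applying to each, and then applies
(iii) with $b'=N+1$. The claim for $i=n+1$ says that the run accepts with
output $f(u)$.
\end{proof}

\subsubsection{Looping over all times gives the output}

For a $k$-\NMT $T$, let $T_1=T$, let $T_{j+1}$ be the assistant of $T_j$, and
write $B_j=B_{T_j}$ for $1\le j\le k$.

\begin{proposition}\label{prop:product}
Let $T$ be a $k$-\NMT, $k\ge0$, and let $p$ be a state of $T$. The languages
$L_{p,q}(T)$ are regular, and there is a step function $s_p$ such that, for all
$u\in\dom(f_{T,p})$,
\[
f_{T,p}(u)=\prod_{x_1\in B_1^{n+2}}\!\cdots\!\prod_{x_k\in B_k^{n+2k}}
s_p(u,x_1,\dots,x_k),
\]
where $x_j$ ranges over $B_j^{n+2j}$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$, $T$ is a finite automaton, and $s_p$ is
$f_{T,p}$ extended by $\epsilon$. Let $k\ge1$. The induction hypothesis gives
step functions $s'_r$ for the states $r$ of $T'$, and lets us apply
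Lemma~\ref{lem:read}. For $q\in F$, Lemma~\ref{lem:clock} shows that
$L_{p,q}(T)$ is the projection of $R_{p,q}$ on its first component, so it is
regular.

Given $u$ and $x_1$, at most one configuration $(q,z)$ satisfies
$(u,x_1,\hat z)\in R_{p,q}$, since times do not repeat. If it exists and
$q\notin F$, let $(a,c)$ be the first letter of $z$, and define
$s_p(u,x_1,\dots,x_k)$ as
\begin{itemize}
\item $s'_{\deltac(q,c)}(z,x_2,\dots,x_k)$, if $a={\vdash}$ (so that
$z=\hat z$);
\item $\mu(q,a,c)$, if this is defined and $x_2,\dots,x_k\in0^*$.
\end{itemize}
In all other cases the value is $\epsilon$. The range of $s_p$ is finite, and
$s_p$ is a step function by Fact~\ref{fact:fo}.

Let $u\in\dom(f_{T,p})$, fix $x_1$, and consider the inner product over
$x_2,\dots,x_k$. If the run takes no step from time $x_1$, this product is
$\epsilon$. If the step is a push or a pop, only the first factor contributes,
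and it is the output of the step. If the step is a call, then the assistant
accepts $z$ and $|z|=n+2$, so the product is the output of the call by the
induction hypothesis. By Lemma~\ref{lem:clock}, as $x_1$ increases through
$B_1^{n+2}$, it meets every step exactly once, in the order of the run.
\end{proof}

\begin{theorem}[$\NMT\subseteq\LEX$]\label{thm:hard}
Let $f$ be recognized by a $k$-\NMT, $k\ge1$. Every proper transduction which
agrees with $f$ on non-empty words belongs to $\LEX_k$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:product} with $p=\qin$, such a transduction has a
regular domain and satisfies the hypothesis of Lemma~\ref{lem:extra} with
$d_j=2j$.
\end{proof}

We can now assemble the theorem of Filiot, Lhote and Reynier.

\begin{theorem}[Characterizations of $\LEX_k$]\label{thm:main}
Let $k\ge1$. For a proper transduction $f$, these four properties are
equivalent:
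\begin{enumerate}[$(1)$]
\item $f\in\LEX_k$;
\item $f$ is $k$-lexicographic automatic;
\item some $k$-\NMT recognizes $f$;
\item some $k$-\NMTSPF recognizes $f$.
\end{enumerate}
If $f$ is not proper, then $(1)$ and $(2)$ both fail, and $(3)$ and $(4)$
remain equivalent.
\end{theorem}

\begin{proof}
For proper $f$,
\[
(2)\overset{\text{Prop.~\ref{prop:at}}}{\Longleftrightarrow}(1)
\overset{\text{Thm.~\ref{thm:easy}}}{\Longrightarrow}(4)\Longrightarrow(3)
\overset{\text{Thm.~\ref{thm:hard}}}{\Longrightarrow}(1).
\]
If $f$ is not proper, then $(1)$ fails, hence so does $(2)$, and only
$(3)\Rightarrow(4)$ needs a proof. Change the value on $\epsilon$ to $\epsilon$
and apply Theorems~\ref{thm:hard} and~\ref{thm:easy}. In the resulting machine,
rule (iii) is used with $a={\dashv}$ and $e'\ne e$ once on the empty input, and
never on another input. Let it output $f(\epsilon)$ in that case.
\end{proof}

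\begin{remark}[The empty word]\label{rem:empty}
The statement in~\cite{FLR25} does not mention properness, but the four
properties are not equivalent without it. A $1$-\NMT can output two letters in
its first step and accept, whereas~\eqref{eq:lex} yields at most one letter on
$\epsilon$. By Theorem~\ref{thm:hard}, the value on this one input is the only
obstruction.
\end{remark}

\section{Discussion}\label{sec:disc}

The proof separates the order of the steps of a run from their content. The
order is given by the clock and needs no knowledge of the transitions. The
content is recovered from the clock by a finite automaton.

\subsubsection{On the size of the presentation}
All our constructions are effective. If $T_j$ has $N_j$ states and $\ell\ge1$
bounds the lengths of the outputs of transitions, then the $j$-th ordered
alphabet produced by Theorem~\ref{thm:hard} has at most
$2\ell(N_j+1)^{2j+1}$ letters, whatever the marbles. For fixed $k$ this is
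polynomial. The tower of exponentials caused by iterating Lemma~\ref{lem:read}
is thus confined to the automaton of the simple transduction.

\subsubsection{On state-passing}
In Lemma~\ref{lem:read}, the state returned by a call is just one more value of
$\move$, which is why state-passing needs no separate treatment. The
paper~\cite{FLR25} also gives upper and lower bounds on the cost of removing
it. These bounds are not part of the characterization theorem, and we have not
reproved them.

\end{document}
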